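# Length-Mappings of Free Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two elements $u,v$ of the free group $F_n$ are *translation equivalent* if $\varphi(u)$ and $\varphi(v)$ have the same cyclic length for every automorphism $\varphi$. Kapovich, Levitt, Schupp and Shpilrain asked whether this relation is decidable, and Lee gave an algorithm for $n=2$. We give one for every rank. The proof generates the relevant lengths by a recurrence in a monoid of endomorphisms. It has two further consequences, again in every rank:

- the ideal of all polynomial relations between the length functions of finitely many elements on Outer space is computable;
- it is decidable whether some automorphism maps a given element to a positive word.

**Keywords:** free groups; translation equivalence; EDT0L systems; recurrent sequences; equivalence problems.

## 1 Introduction

Translation equivalence was introduced in [KLSS07] as an analogue, for actions on trees, of the trace equivalence of [Hor72]. It was studied further in [Lee06], [Lee07], [Lee09]. Its decidability is asked in [KLSS07], and is Problem F38(a) of the list [BMS]. An algorithm for rank 2 is given in [Lee07]. To our knowledge the problem has remained open in every rank $n\ge 3$.

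Problem F34(a) of the same list asks whether one can recognise the *potentially positive* elements, those which some automorphism maps to a word without inverse letters. Here too the algorithms we know of are for rank 2 ([Gol06], [Lee09]).

We solve both problems in all ranks. Write $\|g\|$ for the cyclic length of $g$. Call an endomorphism of $F_n$ *odd* if its abelianisation has odd determinant. Our main result concerns arbitrary linear relations between lengths.

**Theorem 1.** *Let $n\ge2$, let $\mathbf u=(u_1,\dots,u_k)$ be a tuple of elements of $F_n$ and let $c\in\mathbb Q^k$. The following are equivalent:*

1. *$\sum_i c_i\|\varphi(u_i)\|=0$ for every automorphism $\varphi$;*
2. *$\sum_i c_i\|u_i\|_{G,\ell}=0$ for every marked graph $G$ and every metric $\ell$ on $G$;*
3. *$\sum_i c_i\|\psi(u_i)\|=0$ for every odd endomorphism $\psi$.*

*Moreover, the set*
$$\Lambda(\mathbf u):=\{(\|\psi(u_1)\|,\dots,\|\psi(u_k)\|)\mid \psi \text{ odd}\}$$
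*is the output set of a regular linear recurrence, computable from $n$ and $\mathbf u$. Properties 1–3 are decidable.*

Translation equivalence is the case $k=2$, $c=(1,-1)$.

The method is the one Sénizergues applies to pushdown automata of level 3 in [Sen23]. A process is described by a recurrence in the monoid of endomorphisms of a free monoid, steered by a congruence of finite index. This recurrence is turned into a numerical one, and identities are then decided by ideal theory. We borrow this method, but use no theorem of [Sen23].

The obstacle is cancellation: the cyclic length of $\varphi(u)$ is not a linear function of letter counts. The theorem of Ciobanu, Diekert and Elder [CDE16] gives a cancellation-free recurrence for the solutions of a system of equations. However, it describes all endomorphisms, and non-injective ones destroy translation equivalence (Example 1). Odd endomorphisms resolve this. They include the automorphisms, they are injective, and a finite automaton recognises them.

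## 2 Preliminaries

We fix notation in §2.1–2.2. In §2.3–2.4 we state the results on equations and recurrences that will be used.

### 2.1 Free groups

Let $F=F_n$ be free on $A=\{a_1,\dots,a_n\}$, with $n\ge2$. For a basis $B$ we put $\tilde B:=B\cup B^{-1}$. We write $\|g\|_B$ for the length of a cyclically reduced word over $\tilde B$ conjugate to $g$, and $\|g\|:=\|g\|_A$. For an automorphism $\varphi$ we have
$$\|\varphi(g)\|_B=\|g\|_{\varphi^{-1}(B)}. \tag{1}$$

The vector of exponent sums of $g$ modulo 2 is denoted by $[g]\in(\mathbb Z/2)^n$. Thus $\psi$ is odd iff $[\psi(a_1)],\dots,[\psi(a_n)]$ is a basis of $(\mathbb Z/2)^n$.

Maps are composed as $(f\circ g)(x)=f(g(x))$.

### 2.2 Marked graphs

A *marked graph* is a finite connected graph $G$, all of whose vertices have valence at least 2, together with an isomorphism $F\cong\pi_1(G)$.

The conjugacy class of $g\ne1$ is represented by a cyclically reduced closed path, unique up to its starting point. Let $n_e(g)$ be the number of times this path crosses the edge $e$, in either direction, and let $n_e(1):=0$. A *metric* $\ell$ gives each edge a positive real length, and we set
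$$\|g\|_{G,\ell}:=\sum_e \ell(e)\,n_e(g).$$
These are the translation length functions of the points of unprojectivised Outer space.

We use three standard facts (see [Sta83]).

- **(G1)** Every valence is at most $2n$, because $\sum_p(\mathrm{val}(p)-2)=2n-2$.
- **(G2)** If $T$ is a maximal tree, the edges outside $T$, once oriented, form a basis $B$. Erasing the edges of $T$ from the path representing $g$ gives the cyclically reduced form of $g$ over $\tilde B$. Between two consecutive edges outside $T$, the path follows the geodesic of $T$.
- **(G3)** If $\psi:F\to F$ is injective, the core of the Stallings graph of $\psi(F)$ is a marked graph, in which $\|\psi(g)\|=\sum_e n_e(g)$ for all $g$.

### 2.3 Equations and EDT0L languages

An *EDT0L system* over an alphabet $\Sigma$ consists of:

- a finite alphabet $C\supseteq\Sigma$ and a letter $c_0\in C$;
- a finite automaton $\mathcal A$, with initial state $s_0$, whose edges are labelled by endomorphisms of $C^*$.

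It generates the language
$$\{(h_1\circ\cdots\circ h_m)(c_0)\mid h_1,\dots,h_m \text{ label an accepting path}\}\cap\Sigma^*.$$
The opposite order of composition defines the same class, since $\mathcal A$ can be reversed.

**Theorem 2** ([CDE16]; see also [DE20]). *Given a finite system of equations over $F$ in unknowns $X_1,\dots,X_m$, one can compute an EDT0L system over $\tilde A\cup\{\#\}$ generating*
$$\{x_1\#\cdots\#x_m\mid (x_1,\dots,x_m)\text{ is a solution and every }x_j\text{ is a reduced word}\}.$$

### 2.4 Regular linear recurrences

**Definition 3.** A *regular linear recurrence* $\mathcal S$ consists of:

- a finite directed graph with vertex set $V$, an initial vertex $v_0$ and a set $V_f$ of final vertices;
- a matrix $M_e\in\mathbb N^{D\times D}$ for each edge $e$;
- a vector $N_0\in\mathbb N^D$ and a linear map $\pi:\mathbb Q^D\to\mathbb Q^k$.

For a path $\gamma=e_1\cdots e_m$ put $M_\gamma:=M_{e_m}\cdots M_{e_1}$. The *output set* of $\mathcal S$ is
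$$\mathrm{Out}(\mathcal S):=\{\pi(M_\gamma N_0)\mid \gamma\text{ is a path from } v_0\text{ to }V_f\}.$$

The next lemma is the classical ideal-chain argument ([Hon00], [BDSW17], [Sen23]).

**Lemma 4.** *Given $\mathcal S$ and $P\in\mathbb Q[t_1,\dots,t_k]$, one can decide whether $\mathrm{Out}(\mathcal S)$ is empty, and whether $P$ vanishes on $\mathrm{Out}(\mathcal S)$.*

*Proof.* Emptiness is reachability in a finite graph.

For $v\in V$, let $J_v^m$ be the ideal generated by the polynomials $P\circ\pi\circ M_\gamma$, where $\gamma$ ranges over the paths of length at most $m$ from $v$ to $V_f$. The ideal $J_v^{m+1}$ is generated by $J_v^m$ and the polynomials $f\circ M_e$, for edges $e:v\to v'$ and $f\in J^m_{v'}$. So once $J_v^{m+1}=J_v^m$ holds for all $v$, all the chains stay constant.

By Hilbert's basis theorem this happens for some $m$, and Gröbner bases detect it. For this $m$, the polynomial $P$ vanishes on $\mathrm{Out}(\mathcal S)$ iff the generators of $J^m_{v_0}$ vanish at $N_0$. ∎

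The following stronger result is needed only in §4.2.

**Theorem 5** ([HOPW23]). *Given a finite directed graph labelled by rational affine maps, an initial vertex and a rational initial vector, one can compute, for each vertex, generators of the ideal of the polynomials vanishing on all vectors reachable at that vertex.*

## 3 Length-mappings

This section proves Theorem 1.

**General idea.** Lemmas 6 and 7 show that a linear relation holds for all automorphisms iff it holds for all odd endomorphisms. We then make the cyclically reduced forms of the $\psi(u_i)$ part of the solution of a system of equations, so that Theorem 2 generates them without cancellation. The remaining conditions are regular. We enforce them by recording how each endomorphism of $C^*$ acts on the states of a finite automaton. Given this finite information, lengths evolve linearly (Lemma 8).

### 3.1 Odd endomorphisms

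**Lemma 6.** *Every automorphism is odd, and every odd endomorphism is injective.*

*Proof.* The first claim is clear. If $\psi$ is odd, the free group $\psi(F)$ is generated by $n$ elements and maps onto $(\mathbb Z/2)^n$. Hence it has rank $n$. Since $F$ is Hopfian, the surjection $\psi:F\to\psi(F)$ is injective. ∎

### 3.2 From automorphisms to marked graphs

For $k=2$ and $c=(1,-1)$, the next lemma is due to [KLSS07], where it is obtained from Whitehead graphs. We include a proof for general $c$. For a function $f$ on conjugacy classes, write $f(c):=\sum_i c_if(u_i)$.

**Lemma 7.** *If property 1 of Theorem 1 holds, then $n_e(c)=0$ for every edge $e$ of every marked graph.*

*Proof.* By (1), we have $\|c\|_B=0$ for every basis $B$.

*Step 1: letters and pairs of letters.* Fix a basis $B$, and $x,y\in\tilde B$ with $y\ne x^{\pm1}$. For a cyclically reduced word $w$, read cyclically, define:

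- $m_x(w)$, the number of occurrences of $x$ and $x^{-1}$;
- $t_{x,y}(w)$, the number of occurrences of the factors $xy^{-1}$ and $yx^{-1}$.

Note that $t_{x,y}=t_{y,x}$. Let $\theta$ be the automorphism that maps $x$ to $xy$ and fixes the letters other than $x^{\pm1}$. We claim that
$$\|\theta(w)\|_B=\|w\|_B+m_x(w)-2\,t_{x,y}(w). \tag{2}$$

Applying $\theta$ letter by letter inserts $m_x(w)$ letters. It creates cancelling pairs of two kinds:

- an inserted $y$ followed by an original $y^{-1}$, one for each factor $xy^{-1}$;
- an original $y$ followed by an inserted $y^{-1}$, one for each factor $yx^{-1}$.

These pairs are disjoint. Delete them all. At a deletion of the first kind, the letter on the left is $x$. Let $z$ be the letter of $w$ that follows this factor $xy^{-1}$. Since $z\neq y$ and $z$ is preceded by $y^{-1}$, the first letter of $\theta(z)$ is not deleted. That letter is never $x^{-1}$, so no new cancellation arises. Deletions of the second kind are symmetric, by inverting $w$. This proves (2).

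By (1) and (2), we get $m_x(c)=2t_{x,y}(c)$. Exchanging $x$ and $y$ gives $m_x(c)=m_y(c)$. So the numbers $m_x(c)$, for $x\in B$, are all equal. Their sum is $\|c\|_B=0$. Therefore, for every basis $B$,
$$m_x(c)=0\quad\text{and}\quad t_{x,y}(c)=0\qquad(x,y\in\tilde B,\ y\ne x^{\pm1}). \tag{3}$$

*Step 2: edges.* Let $e$ be an edge of a marked graph.

**Case 1:** $e$ is not separating. Choose a maximal tree avoiding $e$. By (G2), $e$ gives a letter $x$ of the associated basis, and $n_e=m_x$.

**Case 2:** $e$ is separating. Choose any maximal tree. It contains $e$, and the associated basis splits as $B_1\sqcup B_2$ according to the two sides of $e$. By (G2), a cyclically reduced path crosses $e$ once for each pair of consecutive letters lying on different sides, and at no other time. Hence
$$n_e=\sum_{x\in\tilde B_1,\ y\in\tilde B_2}t_{x,y}.$$

In both cases (3) gives $n_e(c)=0$. ∎

### 3.3 From a recurrence of endomorphisms to a linear recurrence

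A *weighted test* over $\Sigma$ is a complete deterministic finite automaton $\mathcal D$ together with a map $\omega:Q\times\Sigma\to\mathbb N^k$. Here $Q$ is the set of states, $q_0$ is the initial state and $Q_f$ is the set of accepting states.

We write $q\cdot x$ for the state reached from $q$ by reading the word $x$. We extend $\omega$ to words by $\omega(q,\varepsilon)=0$ and
$$\omega(q,xx')=\omega(q,x)+\omega(q\cdot x,x').$$

**Lemma 8.** *Given an EDT0L system generating $L$ and a weighted test, one can compute a regular linear recurrence $\mathcal S$ such that*
$$\mathrm{Out}(\mathcal S)=\{\omega(q_0,x)\mid x\in L,\ q_0\cdot x\in Q_f\}.$$

*Proof.* Extend the test to the alphabet $C$: letters outside $\Sigma$ have weight $0$ and lead to a rejecting sink.

To an endomorphism $H$ of $C^*$ we attach a *type* $\tau_H:Q\times C\to Q$ and a vector $N_H\in(\mathbb N^k)^{Q\times C}$:
$$\tau_H(q,d):=q\cdot H(d),\qquad N_H(q,d):=\omega(q,H(d)).$$
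There are finitely many possible types.

Let $h$ be another endomorphism, and let $h(d)=d_1\cdots d_r$. Given $q$, put $p_1:=q$ and $p_{j+1}:=\tau_H(p_j,d_j)$. Since $(H\circ h)(d)=H(d_1)\cdots H(d_r)$, we have
$$\tau_{H\circ h}(q,d)=p_{r+1},\qquad N_{H\circ h}(q,d)=\sum_{j=1}^r N_H(p_j,d_j). \tag{4}$$
The states $p_j$ depend on $H$ only through $\tau_H$. So (4) defines a computable type $\tau*h$ and a computable matrix $M(\tau,h)$ over $\mathbb N$, for each $\tau$ and $h$, such that
$$\tau_{H\circ h}=\tau_H*h,\qquad N_{H\circ h}=M(\tau_H,h)\,N_H.$$

Define $\mathcal S$ as follows.

- The vertices are the pairs $(s,\tau)$ of a state of $\mathcal A$ and a map $\tau:Q\times C\to Q$.
- Each edge $s\xrightarrow{h}s'$ of $\mathcal A$ gives, for each $\tau$, an edge $(s,\tau)\to(s',\tau*h)$ with matrix $M(\tau,h)$.
- The initial vertex is $(s_0,\tau_{\rm Id})$, and $N_0:=N_{\rm Id}$.
- The vertex $(s,\tau)$ is final iff $s$ is accepting in $\mathcal A$ and $\tau(q_0,c_0)\in Q_f$.
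- The output map is $\pi(N):=N(q_0,c_0)$.

The paths of $\mathcal S$ from its initial vertex correspond bijectively to the paths of $\mathcal A$ from $s_0$. Consider such a path of $\mathcal A$, ending in $s$ and labelled $h_1,\dots,h_m$, and put $H:=h_1\circ\cdots\circ h_m$. By induction on $m$, the corresponding path $\gamma$ ends in $(s,\tau_H)$ and satisfies $M_\gamma N_0=N_H$.

This vertex is final iff $s$ is accepting and the test accepts $H(c_0)$, which forces $H(c_0)\in\Sigma^*$. The output is then $\omega(q_0,H(c_0))$. ∎

### 3.4 Proof of Theorem 1

Lemma 7 gives $(1)\Rightarrow(2)$. Lemma 6 and (G3) give $(2)\Rightarrow(3)$. Lemma 6 gives $(3)\Rightarrow(1)$.

Let $u_i(X_1,\dots,X_n)$ be the word $u_i$ with each $a_j$ replaced by $X_j$. Consider the system
$$u_i(X_1,\dots,X_n)=Z_i\,Y_i\,Z_i^{-1}\qquad(1\le i\le k).$$
By Theorem 2, its solutions in reduced words
$$x_1\#\cdots\#x_n\#y_1\#\cdots\#y_k\#z_1\#\cdots\#z_k$$
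form an effectively EDT0L language $L$.

Let $\mathcal D$ check the following two conditions:

- **(a)** $[x_1],\dots,[x_n]$ is a basis of $(\mathbb Z/2)^n$;
- **(b)** each $y_i$ is empty, or its first and last letters are not mutually inverse.

For this, $\mathcal D$ stores the number of separators read (at most $n+2k-1$), the vectors $[x_j]$, and the first and the latest letter of the current field. A letter of $\tilde A$ read after exactly $n+i-1$ separators, with $1\le i\le k$, has as its weight the $i$-th unit vector. All other weights are $0$.

Take a word of $L$ accepted by $\mathcal D$. By (a), the endomorphism $\psi:a_j\mapsto x_j$ is odd. By (b) and the equations, $y_i$ is a cyclically reduced conjugate of $\psi(u_i)$. The weight of the word is therefore
$$(|y_1|,\dots,|y_k|)=(\|\psi(u_1)\|,\dots,\|\psi(u_k)\|).$$
Conversely, every odd $\psi$ arises in this way, by choosing cyclically reduced conjugates $y_i$ and conjugators $z_i$.

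Lemma 8 thus computes $\mathcal S$ with $\mathrm{Out}(\mathcal S)=\Lambda(\mathbf u)$. Lemma 4, applied to $P=\sum_i c_it_i$, decides property 3. ∎

## 4 Applications

### 4.1 Translation equivalence

**Corollary 9.** *There is an algorithm which, given $n\ge2$ and $u,v\in F_n$, decides whether $u$ and $v$ are translation equivalent.*

*Proof.* Apply Theorem 1 to $\mathbf u=(u,v)$ and $c=(1,-1)$. ∎

### 4.2 Polynomial relations on Outer space

Let $I(\mathbf u)$ be the ideal of all $P\in\mathbb Q[t_1,\dots,t_k]$ such that
$$P(\|u_1\|_{G,\ell},\dots,\|u_k\|_{G,\ell})=0$$
for every marked graph $G$ and every metric $\ell$.

**Theorem 10.** *$I(\mathbf u)$ is the ideal of the polynomials vanishing on $\Lambda(\mathbf u)$. A finite generating set of $I(\mathbf u)$ is computable from $n$ and $\mathbf u$.*

*Proof.* By Lemma 6 and (G3), every $P\in I(\mathbf u)$ vanishes on $\Lambda(\mathbf u)$. Conversely, suppose that $P$ vanishes on $\Lambda(\mathbf u)$, and let $G$ be a marked graph. We realise many metrics on $G$ by odd endomorphisms.

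Orient the edges and choose a maximal tree $T$. Let $e_1,\dots,e_n$ be the other edges. Put $\zeta_e:=0$ for $e\in T$, and $\zeta_{e_j}:=[a_j]$. By (G1), at each vertex we can assign pairwise distinct letters of $\tilde A$ to the outgoing directions.

For an edge $e$, let $x$ be the letter of its initial direction, and $y$ the inverse of the letter of its terminal direction. Choose a non-empty word $p\in A^*$ with $[p]=\zeta_e+[x]+[y]$. As $|\tilde A|\ge4$, there are letters $s,t\in\tilde A$ such that, for every $j_e\in\mathbb N$, the word
$$w_e:=x^{2j_e+1}\,s^2\,p\,t^2\,y$$
is reduced. It satisfies $[w_e]=\zeta_e$.

Labelling each edge $e$ by $w_e$ defines a homomorphism $\psi:F\cong\pi_1(G)\to F$. It is odd, by the choice of the $\zeta_e$. By the choice of the letters at the vertices, a cyclically reduced closed path has a cyclically reduced label. Hence
$$\|\psi(g)\|=\|g\|_{G,\ell}\qquad\text{for the metric }\ell(e):=|w_e|.$$

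Now $\ell\mapsto P(\|u_1\|_{G,\ell},\dots,\|u_k\|_{G,\ell})$ is a polynomial in the edge lengths. Letting the $j_e$ vary independently, we see that it vanishes on a product of infinite arithmetic progressions. So it is identically zero, and $P\in I(\mathbf u)$.

Finally, take $\mathcal S$ with $\mathrm{Out}(\mathcal S)=\Lambda(\mathbf u)$. Theorem 5 computes the ideal $K_v$ of the vectors reachable at each vertex $v$. Then
$$I(\mathbf u)=\bigcap_{v\in V_f}\{P\mid P\circ\pi\in K_v\},$$
which is computable by elimination. ∎

### 4.3 Potential positivity

For an endomorphism $\psi$, let $\nu(\psi)$ be the total number of letters of $A^{-1}$ in the reduced forms of $\psi(u_1),\dots,\psi(u_k)$.

**Theorem 11.** *The minimum of $\nu(\varphi)$ over all automorphisms $\varphi$ is computable from $n$ and $\mathbf u$. In particular, potential positivity is decidable in every rank.*

*Proof.* We first show that for each odd $\psi$ there is an automorphism $\varphi$ with $\nu(\varphi)\le\nu(\psi)$.

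Let $\Gamma$ be the based Stallings graph of $\psi(F)$, with its edges oriented and labelled by $A$. The reduced form of $\psi(u_i)$ labels a closed path at the base point. This path crosses an edge backwards exactly at the letters of $A^{-1}$.

Choose a maximal tree of $\Gamma$. The remaining edges, with their given orientations, define a basis $B$ of $\psi(F)$. By Lemma 6, $\psi$ is injective, so $|B|=n$. The expression of $\psi(u_i)$ over $\tilde B$ is obtained by erasing the tree edges from its path. It therefore has no more inverse letters than the reduced form over $\tilde A$. Let $\beta:\psi(F)\to F$ be an isomorphism mapping $B$ onto $A$. Then $\varphi:=\beta\circ\psi$ is the required automorphism.

Since automorphisms are odd, the minimum over automorphisms equals the minimum over odd endomorphisms.

For $m\in\mathbb N$, consider the system $u_i(X_1,\dots,X_n)=Y_i$, for $1\le i\le k$. Let a finite automaton check condition (a) of §3.4, and check that $y_1,\dots,y_k$ contain at most $m$ letters of $A^{-1}$ in total. By Theorem 2, Lemma 8 and the emptiness test of Lemma 4, we can decide whether some odd $\psi$ has $\nu(\psi)\le m$. It remains to try $m=0,1,\dots,\nu({\rm Id})$. ∎

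## 5 Examples and counter-examples

The following four examples show the limits of the statements above. The first three take place in $F_2=F(a,b)$.

**Example 1** (non-injective endomorphisms must be excluded). Suppose that $g,h$ are translation equivalent and $g\ne h^{-1}$. By [KLSS07], $g^2h^2$ and $g^3h$ are then translation equivalent. Taking $g=a$ and $h=ba^{-1}b^{-1}$ gives the pair
$$u=a^2ba^{-2}b^{-1},\qquad v=a^3ba^{-1}b^{-1}.$$
The endomorphism that fixes $a$ and erases $b$ maps $u$ to $1$ and $v$ to $a^2$. So "odd" cannot be dropped from property 3.

**Example 2** (a non-linear relation). Let $\mathbf u=(a,b,ab,ab^{-1})$. By [CM87], its length vector always satisfies $t_3=t_4$ or $\max(t_3,t_4)=t_1+t_2$.

A barbell graph, with loops of lengths $\alpha,\beta$ joined by an edge of length $\delta$, gives the vector
$$(\alpha,\ \beta,\ \alpha+\beta+2\delta,\ \alpha+\beta+2\delta).$$
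A theta graph gives
$$(\alpha+\delta,\ \beta+\delta,\ \alpha+\beta+2\delta,\ \alpha+\beta),$$
and replacing $b$ by $b^{-1}$ exchanges the last two coordinates. These three families fill open subsets of three hyperplanes. Hence $I(\mathbf u)$ is generated by
$$(t_3-t_4)(t_3-t_1-t_2)(t_4-t_1-t_2).$$
In particular it contains no non-zero linear form.

**Example 3** (automorphisms do not suffice for arbitrary polynomials). Let $u=aba^{-1}b^{-1}$. By Nielsen's theorem, every automorphism of $F_2$ maps $u$ to a conjugate of $u^{\pm1}$. So the polynomial $t-4$ vanishes at every $\|\varphi(u)\|$. Yet $I(u)=0$, as one sees by scaling a metric.

**Example 4** (subgroups of automorphisms). *There is a finitely generated subgroup $\mathcal H\le\mathrm{Aut}(F_5)$ for which it is undecidable, given $u$ and $v$, whether $\|\varphi(u)\|=\|\varphi(v)\|$ for all $\varphi\in\mathcal H$.*

*Proof.* Let $K=\langle a,b\mid r_1,\dots,r_m\rangle$ be a group with undecidable word problem. Mihailova's subgroup [Mih58]
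$$M:=\{(x,y)\in F(a,b)\times F(a,b)\mid x=y\text{ in }K\}$$
is generated by $(a,a)$, $(b,b)$ and the pairs $(r_j,1)$.

Lengths in $F_5$ are measured in the basis $a,b,s,t,p$. The elements $a,b,s,st,pt$ form another basis. Let $\varphi_{x,y}$ be the automorphism that fixes $a,b$ and maps
$$s\mapsto xs,\qquad st\mapsto y\,st,\qquad pt\mapsto y\,pt.$$
We have $\varphi_{x,y}\circ\varphi_{x',y'}=\varphi_{x'x,\,y'y}$. So $\mathcal H:=\{\varphi_{x,y}\mid(x,y)\in M\}$ is a finitely generated group.

For $g\in F(a,b)$, put $u:=s^{-1}g\,st$ and $v:=s^{-1}g\,pt$. With $z:=x^{-1}gy$, we get
$$\varphi_{x,y}(u)=s^{-1}z\,st,\qquad\varphi_{x,y}(v)=s^{-1}z\,pt.$$
If $z\ne1$, both cyclic lengths equal $|z|+3$. If $z=1$, they are $1$ and $3$. So the lengths differ for some element of $\mathcal H$ iff $g=xy^{-1}$ for some $(x,y)\in M$. This holds iff $g=1$ in $K$. ∎

Corollary 9 is therefore not a mere consequence of the finite generation of $\mathrm{Aut}(F_n)$.

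## 6 Perspectives

### 6.1 Related works

The algorithms of [Lee07], [Lee09] and [Gol06] rely on the particular structure of $\mathrm{Aut}(F_2)$. So does the analysis of orbits meeting rational sets in [SW10].

Equality of traces in $\mathrm{SL}_2$ is a polynomial identity, hence decidable. It implies translation equivalence [KLSS07], but the converse fails. Indeed, the pair of Example 1 has different traces as soon as $b$ is sent to the identity matrix and $a$ to a generic one.

Equations with rational constraints in free groups were shown decidable in [DGH05]. That theorem could replace Theorem 2 in §4.3. Theorems 1 and 10, by contrast, use the description of all solutions.

The existence of an injective endomorphism mapping one given element to another is decided in [COH10]. We never test injectivity. We replace it by a stronger, regular condition which is still weak enough to admit all automorphisms.

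Lemma 8 is a weighted form of the usual proof that EDT0L languages are closed under intersection with regular languages. Its types play the part of the finite congruences in the regular recurrences of [Sen23]. What is new here is the use of odd endomorphisms to bring these tools to bear on automorphic orbits.

### 6.2 Open problems

The following questions are not settled by this paper.

1. *Bounded* translation equivalence asks whether $\|\varphi(u)\|/\|\varphi(v)\|$ stays between two positive constants. It is decidable in rank 2 [Lee09]. Boundedness is not a polynomial identity, so Lemma 4 does not apply.

2. Is the following problem decidable?

   **Instance:** $u,v\in F_n$.

   **Question:** does $\|\varphi(u)\|\le\|\varphi(v)\|$ hold for every automorphism $\varphi$?

3. We have not optimised the algorithm of Corollary 9. Can translation equivalence be decided in polynomial time when the rank is fixed?
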